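\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\textbf{The Growth of Weyl Entropy in Homogeneous and Inhomogeneous Cosmological Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove growth laws for the gravitational entropy of Gr{\o}n and Hervik, with the Weyl tensor measured in the Bel--Robinson norm. In every non-tilted, non-Friedmann model of Bianchi type I--VIII with a $\gamma$-law fluid, the time-averaged entropy is comparable to an explicit function of the curvature and the shear. For $1\leq\gamma\leq2$ this function increases strictly at all times, including the Mixmaster era. For $2/3<\gamma<2$ the entropy is $O(V^{\gamma-1})$ at the initial singularity, where $V$ is the comoving volume, and its average grows at least linearly with time in the future. We then drop all symmetry assumptions. A future complete irrotational dust universe with closed spatial sections, whose ratio of Weyl curvature to density is uniformly $o(1/t)$, is shown to be exactly a Friedmann universe. In every other such universe the entropy is unbounded. The threshold $\gamma=1$ and the early and late rates are optimal.
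\end{abstract}

\section{Introduction}

Do Einstein's equations force the tidal part of the gravitational field to obey a second law? Penrose \cite{penrose} proposed that gravitational entropy is measured by the Weyl tensor, which should start small and grow. Wainwright and Anderson \cite{wa} compared the Weyl curvature with the Ricci curvature, and Gr{\o}n and Hervik \cite{gh} multiplied this ratio by the comoving volume $V$:
\[
P_0^2=\frac{|C^{\alpha\beta\gamma\delta}C_{\alpha\beta\gamma\delta}|}{R^{\mu\nu}R_{\mu\nu}},\qquad \cS_0=VP_0 .
\]
Barrow and Hervik \cite{bh} surveyed the homogeneous models with a non-tilted fluid, $p=(\gamma-1)\rho$, and concluded that $\cS_0$ increases at late times in those which expand forever. Their analysis proceeds type by type and concerns generic solutions. For several types it rests on conjectured attractors \cite{hw}, and oscillatory singularities are treated heuristically. They closed by asking what happens in inhomogeneous universes.

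Later work supplied the late-time dynamics of type VIII \cite{viii} and a numerically supported description of the exceptional type VI$^*_{-1/9}$ \cite{hhw}. Entropies based on the Bel--Robinson tensor have been evaluated on particular Bianchi and Szekeres solutions \cite{pc}. The proposal of Clifton, Ellis and Tavakol \cite{cet} has been studied for spherical dust \cite{sl}, for silent universes \cite{bolejko}, and for examples of Petrov type I \cite{sarma}. We know of no growth theorem that covers all solutions of types I--VIII, or any class of large solutions without symmetry. We give one of each.

The choice of measure needs some care. If $E$ and $B$ are the electric and magnetic parts of the Weyl tensor, then $C^{\alpha\beta\gamma\delta}C_{\alpha\beta\gamma\delta}=8(|E|^2-|B|^2)$. As noted in \cite{bh}, this oscillates in types VII$_0$ and VIII, and it vanishes identically for the anisotropic Collins VI$_0$ solution with $\gamma=4/5$. Hence no lower bound for $\cS_0$ can hold for every anisotropic solution. One remedy mentioned in \cite{bh} is the positive norm of \cite{whu}, also used in \cite{pc}. We adopt it and put
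\begin{equation}
W^2=|E|^2+|B|^2,\qquad P=\frac{W}{\rho},\qquad \cS=VP .
\end{equation}
Since $R^{\mu\nu}R_{\mu\nu}=[1+3(\gamma-1)^2]\rho^2$, we have $\cS_0\leq\sqrt8\,\cS$. The two entropies are constant multiples of each other when $B=0$.

Let $\sigma$ be the shear, $H=\theta/3$ the Hubble rate, and $\tau=\frac13\ln V$. For homogeneous models we define
\begin{equation}
\cT=\frac{\gamma V|\sigma|}{2H},\qquad \cE=\cS+\cT,\qquad
\bar\cS(\tau)=\frac1L\int_\tau^{\tau+L}\cS\,d\tau' ,
\end{equation}
where $L>0$ is fixed and may be as small as we like.

\begin{theorem}
Consider an expanding non-tilted model of any Bianchi type I--VIII, including VI$^{\,*}_{-1/9}$, with $\rho>0$ and $2/3<\gamma\leq2$, which is not a Friedmann--Robertson--Walker (FRW) universe. Let $t$ be the proper time since the initial singularity.
\begin{enumerate}
\item[(a)] If $\gamma\geq1$, then $\cE$ is strictly increasing for all $t>0$, and
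\[
\frac{d\ln\cE}{d\tau}\geq\min\left\{\tfrac32(\gamma-1),\tfrac78\right\}.
\]
\item[(b)] At all times $C^{-1}\cE\leq\bar\cS\leq C\cE$, where $C$ depends only on $\gamma$ and $L$.
\item[(c)] If $\gamma<2$, then $\cS$ and $\cS_0$ are $O(V^{\gamma-1})$ as $t\to0$.
\item[(d)] If $\gamma<2$, then $\bar\cS\geq ct$ for all $t\geq1$, with $c>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}
Let $M$ be a closed connected three-manifold. Let $g=-dt^2+h_t$ be a smooth solution of the Einstein equations on $[0,\infty)\times M$ for dust with velocity $\partial_t$ and density $\rho>0$. If $g$ is not FRW, then
\[
\limsup_{t\to\infty}\ t\max_M P>0\qquad\text{and}\qquad
\limsup_{t\to\infty}\ \frac1t\max_M\cS>0 .
\]
\end{theorem}

Theorem 2 assumes no symmetry, smallness or bounds on derivatives. It is a late-time counterpart of the result of Anguige and Tod \cite{at} that an isotropic singularity with vanishing Weyl tensor produces an FRW universe. Future complete dust solutions without symmetry are known to exist near the Milne model \cite{fow}.

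The method is the Bel--Robinson energy estimate, familiar from stability theory \cite{am}, used here to bound the curvature from below. It needs no knowledge of attractors. Section \ref{sec:eq} collects the identities we need. Section \ref{sec:hom} treats the Bianchi models and section \ref{sec:inh} the models without symmetry. Two technical estimates are proved in the appendices.

\section{The evolution of the Weyl tensor}\label{sec:eq}

We set $8\pi G=c=1$ and $\Lambda=0$. In both theorems the flow is geodesic and irrotational. A dot denotes the covariant derivative along the flow and $D$ the spatial derivative. For symmetric spatial tensors, $X^\circ$ is the symmetric trace-free part, $X\cdot Y=X_{ab}Y^{ab}$, and $(X\times Y)_a=\epsilon_{abc}X^{b}{}_dY^{cd}$. The standard equations \cite{eve} are $\dot\rho=-\gamma\theta\rho$ and
\begin{align}
\dot\theta&=-\tfrac13\theta^2-|\sigma|^2-\tfrac12(3\gamma-2)\rho,\label{ray}\\
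\dot\sigma&=-\tfrac23\theta\sigma-(\sigma^2)^\circ-E,\label{sig}\\
\dot E&=-\theta E+3(\sigma E)^\circ+\curl B-\tfrac12\gamma\rho\sigma,\label{Edot}\\
\dot B&=-\theta B+3(\sigma B)^\circ-\curl E.
\end{align}
The constraints are
\begin{equation}
\dv\sigma=\tfrac23D\theta,\qquad B=\curl\sigma,\qquad \dv E=\tfrac13D\rho+\sigma\times B,\label{con}
\end{equation}
and the spatial curvature is given by
\begin{equation}
R=2\rho-\tfrac23\theta^2+|\sigma|^2,\qquad \mathrm{Ric}^\circ=E-H\sigma+(\sigma^2)^\circ .\label{gauss}
\end{equation}
In particular, a solution with $\sigma\equiv0$ and $W\equiv0$ is FRW.

Using $X\cdot\curl Y-Y\cdot\curl X=\dv(Y\times X)$, we obtain
\begin{align}
\tfrac12(W^2)^{\textstyle\cdot}&=-\theta W^2+3\tr\sigma(E^2+B^2)+\dv(B\times E)-\tfrac12\gamma\rho\,\sigma\cdot E,\label{idW}\\
\tfrac12(|\sigma|^2)^{\textstyle\cdot}&=-\tfrac23\theta|\sigma|^2-\tr\sigma^3-\sigma\cdot E,\label{idS}\\
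(\sigma\cdot E)^{\textstyle\cdot}&=-\tfrac53\theta\,\sigma\cdot E+2\tr\sigma^2E+|B|^2-|E|^2+\dv(B\times\sigma)-\tfrac12\gamma\rho|\sigma|^2 .\label{idM}
\end{align}
The last term of (\ref{idM}) will allow us to bound the shear by the Weyl tensor. We also use
\begin{equation}
|X\times Y|\leq|X||Y|,\qquad |(X^2)^\circ|=|X|^2/\sqrt6\quad\text{if }\tr X=0 .\label{alg}
\end{equation}
Norms such as $W$ and $|\sigma|$ are locally Lipschitz in time, and differential inequalities for them are meant almost everywhere.

\section{Models of Bianchi type I--VIII}\label{sec:hom}

Let $A_a$ and $n_{ab}$ be the usual structure constants \cite{em,we}, with $A=0$ in class A. A left-invariant vector field $X$ has $\dv X=-2A\cdot X$, and in types I--VIII we have $R\leq-6|A|^2$. Put
\[
s=\frac{|\sigma|}{\sqrt6H},\qquad \alpha=\frac{|A|}{H},\qquad \Omega=\frac{\rho}{3H^2},\qquad q=2s^2+\tfrac12(3\gamma-2)\Omega ,
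\]
and let a prime denote $d/d\tau$. Equations (\ref{ray}) and (\ref{gauss}) give
\begin{equation}
s^2+\alpha^2\leq1-\Omega,\qquad H'=-(1+q)H,\qquad 0<q\leq2 .\label{fr}
\end{equation}
The time $\tau$ ranges over the whole real line \cite{we}. Since $(1/H)^{\textstyle\cdot}=1+q$, we have $t\leq1/H\leq3t$.

\subsection{The basic inequalities}

By (\ref{alg}), the second and third terms on the right of (\ref{idW}) have sum at most $(3s+\alpha)HW^2$ in absolute value. The constraint (\ref{fr}) allows $3s+\alpha$ to approach $\sqrt{10}$, which is too large to treat dust. However, the momentum constraint prevents the two terms from being extremal together. We show in Appendix A that
\begin{equation}
3\tr\sigma(E^2+B^2)+\dv(B\times E)\geq-3H\sqrt{1-\Omega}\;W^2 .\label{key}
\end{equation}
Define $\lambda=\min\{3s+\alpha,\,3\sqrt{1-\Omega}\}$. Then (\ref{idW}) and (\ref{idS}) give
\[
\dot W\geq-(3+\lambda)HW-\tfrac12\gamma\rho|\sigma|,\qquad |\sigma|^{\textstyle\cdot}\geq-(2+s)H|\sigma|-W .
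\]
As $V'=3V$ and $\rho'=-3\gamma\rho$, these become
\begin{equation}
\cS'\geq(3\gamma-\lambda)\cS-\cT,\qquad \cT'\geq(2+q-s)\cT-\tfrac32\gamma\Omega\,\cS .\label{ST}
\end{equation}
Their sum is
\begin{equation}
\cE'\geq\left(3\gamma-\lambda-\tfrac32\gamma\Omega\right)\cS+(1+q-s)\cT .\label{main}
\end{equation}

Estimating the same terms from above shows that
\begin{equation}
|\cE'|\leq C\cE\label{harnack}
\end{equation}
with $C$ depending only on $\gamma$. So $\cE$ either vanishes identically, and the model is FRW, or never vanishes. From now on $\cE>0$.

\subsection{The case $\gamma\geq1$}

Since $\Omega>0$, we have $\lambda\leq3\sqrt{1-\Omega}<3-\frac32\Omega$. The two coefficients in (\ref{main}) therefore satisfy
\begin{align*}
3\gamma-\lambda-\tfrac32\gamma\Omega&>(\gamma-1)\left(3-\tfrac32\Omega\right)\geq\tfrac32(\gamma-1),\\
1+q-s&\geq1-s+2s^2\geq\tfrac78 .
\end{align*}
Both are positive, which proves Theorem 1(a).

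The shear term can be dropped when the Weyl curvature is large. From $\cT\leq\frac12\sqrt6\,\gamma V$ and (\ref{ST}) we find, for $\gamma>1$,
\begin{equation}
\cS'>0\qquad\text{whenever}\qquad P>\frac{\gamma}{\sqrt6\,(\gamma-1)} .\label{large}
\end{equation}

\subsection{Time averages}

Let $U=\cE/V=P+\frac12\sqrt6\,\gamma s$ and $f=\sigma\cdot E/(\rho H)$. Then $|f|\leq CUP$, and
\[
f'=\frac{(\sigma\cdot E)^{\textstyle\cdot}}{\rho H^2}+(3\gamma+1+q)f .
\]
We insert (\ref{idM}). After division by $\rho H^2$, its first two terms and its divergence term are $O(sP)$, because $s,\alpha\leq1$. The terms $|B|^2-|E|^2$ contribute at most $3\Omega P^2$. Hence
\[
3\gamma s^2\leq-f'+CUP .
\]
Multiply by a smooth function $\chi\geq0$ of unit integral, supported in $(\tau,\tau+L)$, and integrate by parts. Since also $P^2\leq UP$, we get
\[
\int\chi U^2\,d\tau'\leq C\int_\tau^{\tau+L}UP\,d\tau' .
\]
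By (\ref{harnack}), $U$ varies by a bounded factor on this interval, and so does $V$. Therefore
\begin{equation}
U(\tau)\leq C\int_\tau^{\tau+L}P\,d\tau' ,\label{shearP}
\end{equation}
and $\cE\leq C\bar\cS$. The reverse bound follows from $\cS\leq\cE$ and (\ref{harnack}). This proves Theorem 1(b).

\subsection{The initial singularity}

The first inequality in (\ref{ST}), with $\lambda\leq3$, gives
\[
\left(V^{1-\gamma}\cS\right)'\geq-\tfrac12\sqrt6\,\gamma\,e^{3(2-\gamma)\tau} .
\]
For $\gamma<2$ the right side is integrable on $(-\infty,0]$. Integrating from $\tau$ to $0$ shows that $V^{1-\gamma}\cS$ is bounded there. This proves Theorem 1(c). Equivalently, $W=O(V^{-2})$. The bound holds through every bounce of the oscillatory models VIII and VI$^*_{-1/9}$.

\subsection{The late-time behaviour}

Let $2/3<\gamma<2$. We show that $H\cE$ is bounded away from zero for $\tau\geq0$. From (\ref{main}) and the definition of $q$,
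\[
\frac{(H\cE)'}{H}\geq\left[(3\gamma-1)(1-\Omega)-2s^2-\lambda\right]\cS-s\cT .
\]
Using $\lambda\leq3s+\alpha$ and $s\leq1$, we obtain
\begin{equation}
(\ln H\cE)'\geq-5s-\beta,\qquad \beta=\max\{0,\ \alpha-(3\gamma-1)(1-\Omega)\} .\label{lnHE}
\end{equation}
If $\beta>0$, then $\alpha\leq\sqrt{1-\Omega}$ forces $1-\Omega<(3\gamma-1)^{-2}$, and so
\[
q\geq q_0:=\tfrac12(3\gamma-2)\left[1-(3\gamma-1)^{-2}\right]>0 .
\]
Thus $\beta\leq q\alpha/q_0$ at all times.

As a left-invariant one-form, $A$ does not depend on time. If $A\neq0$ and $e=A/|A|$, it follows that $\alpha'=(q-\sigma(e,e)/H)\alpha$. Hence $\alpha'\geq q\alpha-2s$ in all cases, and $\beta\leq(\alpha'+2s)/q_0$. The function
\[
G=H\cE\,e^{\alpha/q_0}
\]
therefore satisfies $G'\geq-CsG$.

Now $s\leq C\cT/V\leq CG/(VH)$. Moreover $VH\geq V\sqrt{\rho/3}=c\,e^{3(2-\gamma)\tau/2}$. We conclude that
\[
\left(\frac1G\right)'\leq\frac{C}{VH}\leq Ce^{-3(2-\gamma)\tau/2} .
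\]
So $1/G$ is bounded for $\tau\geq0$, and $\cE\geq c/H\geq ct$. Together with part (b), this proves Theorem 1(d).

\subsection{The cases of type I and type III}\label{sec:sharp}

Two examples show that the results are sharp. Take the type I solution with $\sigma=V^{-1}\mathrm{diag}(1,-1,0)$ and $\gamma<2$. Here $B=0$ and $E=H\sigma-(\sigma^2)^\circ$, so
\[
\cS=\sqrt2\,\frac{H}{\rho}\sqrt{1+s^2} .
\]
As $t\to0$ we have $s\to1$ and $H\propto V^{-1}$, which gives $\cS\propto V^{\gamma-1}$. Thus (c) is optimal, and (a) fails for every $\gamma<1$. As $t\to\infty$ we have $s\to0$ and $\cS\sim\sqrt2/(3H)\propto t$, so (d) is optimal. For dust on a three-torus the same solution has $P\propto1/t$ at late times, so Theorem 2 is optimal too.

Next take type III data on $\mathbb{R}\times\mathbb{H}^2$, with expansion rates $(k_1,k,k)$ where $0<k_1<k$. Let $\rho=3kk_1$, and give $\mathbb{H}^2$ the curvature $kk_1-k^2$. The shear is parallel, the constraints hold, and (\ref{con}) and (\ref{gauss}) give $E=B=0$ at this instant. By (\ref{Edot}), $\dot E\neq0$. Hence $\cS$ has an isolated zero. For no $\gamma$ can the term $\cT$ be omitted from (a).

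\section{Models without symmetry}\label{sec:inh}

We now prove Theorem 2. Passing to a double cover, we may take $M$ orientable. Write $dv$ for the volume form of $h_t$, and let $V=a^3$ be its ratio to that of $h_0$. The mass measure $dm=\rho\,dv$ is independent of time, and $\rho$ is comparable to $1/V$. Constants may depend on the solution, but not on time or position.

\subsection{The expansion along the flow lines}

Equation (\ref{ray}) reads $\ddot a=-a(\frac13|\sigma|^2+\frac16\rho)<0$. As $a>0$ for all $t\geq0$, concavity gives $0<H\leq1/t$. Also $a\to\infty$, since otherwise $\ddot a\leq-c$. The energy
\begin{equation}
e=\dot a^2-\tfrac13\rho a^2\qquad\text{obeys}\qquad \dot e=-\tfrac23a\dot a|\sigma|^2 ,\label{energy}
\end{equation}
so it decreases to $e_\infty=\lim\dot a^2\geq0$. Thus $H^2\geq\rho/3$, which means $(\rho^{-1/2})^{\textstyle\cdot}\geq\sqrt3/2$. For $t\geq1$ we conclude that
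\begin{equation}
\theta\leq\frac3t,\qquad \rho\leq\frac{4}{3t^2},\qquad ct^2\leq V\leq Ct^3 .\label{apriori}
\end{equation}

Since $V\geq ct^2$, the second claim of Theorem 2 follows from the first. We therefore suppose that
\begin{equation}
W\leq\frac{\varepsilon(t)}{t}\,\rho,\qquad \varepsilon(t)\ \text{non-increasing},\qquad\varepsilon(t)\to0,\label{hyp}
\end{equation}
and show that the solution is FRW. We work on $t\geq1$ until the last step.

The expansion tensor $K=Hh_t+\sigma$ satisfies $\dot K=-K^2-\frac16\rho\,h_t-E$. Its ordered eigenvalues $k_-\leq k_0\leq k_+$ are locally Lipschitz in time, and
\begin{equation}
|\dot k_i+k_i^2+\tfrac16\rho|\leq|E|\leq Ct^{-3} .\label{ric}
\end{equation}
For large $C_1$, the function $t^{-1}+C_1t^{-3/2}$ is a supersolution of $\dot k=-k^2+Ct^{-3}$ which exceeds $k_+$ at $t=1$. It therefore bounds $k_+$ for $t\geq1$. Put $\ell_i=\exp\int_1^tk_i\,dt'$. Using $\theta>0$, we find
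\begin{equation}
|K|\leq C/t,\qquad h_t\leq Ct^2h_1,\qquad \ell_-\leq\ell_0\leq\ell_+\leq Ct .\label{K}
\end{equation}
The product $\ell_-\ell_0\ell_+$ is comparable to $V$. Hence $\ell_0^2\geq\ell_0\ell_-\geq cV/t\geq ct$, and likewise $\ell_+\ell_-\geq ct$.

\subsection{The decay of the shear}

The difference $k_+-k_-$ is comparable to $|\sigma|$. Define $Z=\ell_+\ell_-(k_+-k_-)$. By (\ref{hyp}) and (\ref{ric}),
\begin{equation}
|\dot Z|\leq2\ell_+\ell_-|E|\leq\frac{C\varepsilon}{t\,\ell_0}\leq C\varepsilon t^{-3/2} .\label{Z}
\end{equation}
So $Z$ converges uniformly to a continuous function $Z_\infty\geq0$ on $M$.

We claim that $Z_\infty=0$. Let
\[
N=\int_M|\sigma|^2dm,\qquad I=\int_M\sigma\cdot E\,dv .
\]
Then $|I|\leq C\varepsilon t^{-1}N^{1/2}$. On integrating (\ref{idM}) over $M$ the divergence drops out. By (\ref{apriori}), (\ref{hyp}) and (\ref{K}),
\[
\dot I\leq-\tfrac12N+C\varepsilon t^{-2}N^{1/2}+C\varepsilon^2t^{-4}\leq-\tfrac14N+C\varepsilon^2t^{-4} .
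\]
Multiply by $\chi(t/T)^2$, where $\chi\not\equiv0$ is smooth and supported in $(1,2)$, and integrate by parts. The term containing $I$ is absorbed by Young's inequality, leaving
\begin{equation}
\int\chi(t/T)^2N\,dt\leq C\varepsilon(T)^2T^{-3} .\label{cacc}
\end{equation}
If $Z_\infty$ were positive somewhere, then $|\sigma|\geq c/(\ell_+\ell_-)\geq ct^{-2}$ on a fixed open set at all late times. This would give $N\geq ct^{-4}$, contradicting (\ref{cacc}) as $T\to\infty$. The claim follows.

Integrating (\ref{Z}) from infinity now gives $Z\leq Ct^{-1/2}$, and so $|\sigma|\leq Ct^{-3/2}$. This is integrable, so each $\ell_i$ is comparable to $a$. Furthermore $H^2\geq\rho/3\geq ct^{-3}$, so that
\[
(1/H)^{\textstyle\cdot}=1+\frac{|\sigma|^2}{3H^2}+\frac{\rho}{6H^2}\leq C .
\]
Hence $1/t\leq CH$, and (\ref{Z}) improves to $|\dot Z|\leq C\varepsilon\dot a/a^2$. A second integration from infinity gives $Z\leq C\varepsilon/a$, that is,
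\begin{equation}
|\sigma|\leq C\varepsilon\rho\leq C\varepsilon t^{-2} .\label{shear}
\end{equation}

\subsection{The flat and the hyperbolic case}

Write $\|\cdot\|$ for the norm of $L^2(dv)$. We show that for one of $j=2$, $j=3$,
\begin{equation}
\theta\leq\frac jt+\frac C{t^3}\qquad\text{and}\qquad\|\rho\|\leq Ct^{-j/2} .\label{cases}
\end{equation}
By (\ref{energy}) and (\ref{shear}), $0\leq e-e_\infty\leq Ca^{-4}$. In particular $e_\infty$ is continuous.

Suppose first that $e_\infty\equiv0$. Then
\[
H^2\leq\tfrac13\rho+Ca^{-6}\leq\frac{4}{9t^2}+Ct^{-4},\qquad \|\rho\|^2=\int_M\rho\,dm\leq Ct^{-2} .
\]
This is (\ref{cases}) with $j=2$.

Otherwise $e_\infty\geq c>0$ on an open set. There $a\geq ct$, so the total volume satisfies $\mathrm{Vol}\geq ct^3$. Let $m$ be the total mass and $\bar\rho=m/\mathrm{Vol}$. In Appendix B we deduce from the constraint on $\dv E$ that
\begin{equation}
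\|\rho-\bar\rho\|\leq Ct^{1/2}\|W\| .\label{schur}
\end{equation}
By (\ref{hyp}) the right side is at most $\frac12\|\rho\|$ at late times. Thus $\|\rho\|\leq2\|\bar\rho\|=2m\,\mathrm{Vol}^{-1/2}\leq Ct^{-3/2}$. With (\ref{apriori}), this is (\ref{cases}) with $j=3$.

\subsection{A monotone function}

Let $Q=\|W\|$ and $Y=\|\sigma\|$. We integrate (\ref{idW}) and (\ref{idS}) over $M$, noting that $(dv)^{\textstyle\cdot}=\theta\,dv$. By (\ref{apriori}), (\ref{shear}) and (\ref{cases}),
\[
\dot Q\geq-\left(\frac{j}{2t}+\frac C{t^2}\right)Q-\frac{2}{3t^2}Y,\qquad
\dot Y\geq-\left(\frac{j}{6t}+\frac C{t^2}\right)Y-Q .
\]
In the combination $F=t^{j/2}(tQ+Y)$ the leading terms in $Q$ cancel exactly, and
\[
\dot F\geq\frac{j-2}{3}\,t^{j/2-1}Y-\frac{C}{t^2}F\geq-\frac C{t^2}F .
\]
So $Fe^{-C/t}$ is non-negative and non-decreasing. On the other hand, (\ref{hyp}), (\ref{shear}) and (\ref{cases}) give $F\leq C\varepsilon\,t^{j/2}\|\rho\|\leq C\varepsilon\to0$. Hence $F=0$ for all $t\geq1$.

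On $0\leq t\leq1$ the same two identities give $|\dot Q|+|\dot Y|\leq C(Q+Y)$, so $Q$ and $Y$ vanish there too. The solution is FRW, and Theorem 2 is proved.

\section{Conclusion}

We have replaced the type-by-type late-time analysis of Weyl entropy by estimates that hold for every solution. They are summarised in Table \ref{results}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Models & Matter & Times & Result\\ \hline\hline
I--VIII & $1\leq\gamma\leq2$ & all & $\cE$ strictly increasing\\
 & $2/3<\gamma\leq2$ & all & $\bar\cS$ comparable to $\cE$\\
 & $2/3<\gamma<2$ & $t\to0$ & $\cS,\ \cS_0=O(V^{\gamma-1})$\\
 & $2/3<\gamma<2$ & $t\to\infty$ & $\bar\cS\geq ct$\\ \hline
closed, no symmetry & irrotational dust & $t\to\infty$ & $\max P\neq o(1/t)$\\ \hline
\end{tabular}
\caption{The behaviour of the Weyl entropy in ever-expanding models other than FRW.}
\label{results}
\end{table}

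Three consequences bear on the classification in \cite{bh}.
\begin{enumerate}
\item \textbf{Oscillatory singularities.} For $1<\gamma<2$ the original entropy $\cS_0$ tends to zero at the singularity of every model of type I--VIII. The Mixmaster bounces never make $\cE$ decrease.
\item \textbf{Weyl dominance.} If $\gamma>1$ and $P\to\infty$, then $\cS$ itself is eventually strictly increasing, by (\ref{large}).
\item \textbf{Ricci dominance.} If $P\to0$, then $|\sigma|/H\to0$, by (\ref{shearP}). Even then the averaged entropy grows at least linearly when $\gamma<2$.
\end{enumerate}

The lower bounds concern the Bel--Robinson entropy $\cS$. They apply to $\cS_0$ when $B=0$, or more generally when $\big||E|^2-|B|^2\big|\geq cW^2$, and the Collins solution shows that some such condition is needed. Theorem 2 gives growth of the spatial maximum along a sequence of times; it does not assert monotonicity. Tilted fluids, the recollapsing models, and inhomogeneous flows with pressure or rotation remain to be treated.

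\section*{Appendix A: The Bel--Robinson inequality for Bianchi types I--VIII}

Put $\mu^2=\frac32(|\sigma|^2-R)=9H^2(1-\Omega)$. To prove (\ref{key}) it suffices to show that
\begin{equation}
J:=-3\tr\sigma(E^2+B^2)+2|A\cdot(B\times E)|\leq\mu W^2 .\label{A0}
\end{equation}
Choose an orthonormal eigenframe of $\sigma$ in which $\sigma_1$ is the largest eigenvalue, and set
\[
\delta=\sigma_2-\sigma_3,\qquad \mu_0^2=\tfrac32|\sigma|^2=\tfrac94\sigma_1^2+\tfrac34\delta^2,\qquad \kappa=\mu^2-\mu_0^2=-\tfrac32R\geq0 .
\]
The middle eigenvalue is at most $|\sigma|/\sqrt6$, so $\sigma_2,\sigma_3\leq\mu_0/3$.

Split $W^2=x^2+y^2+z^2$. Here $x^2$ collects the diagonal entries of $E$ and $B$, $y^2$ their $23$ entries, and $z^2$ their $12$ and $13$ entries. For symmetric $X$,
\[
\tr\sigma X^2=\sum_i\sigma_iX_{ii}^2-\sigma_1X_{23}^2-\sigma_2X_{13}^2-\sigma_3X_{12}^2 .
\]
Applying (\ref{alg}) to the diagonal parts, we obtain
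\begin{equation}
-3\tr\sigma(E^2+B^2)\leq\mu_0x^2+\tfrac32\sigma_1y^2+\tfrac12\mu z^2 .\label{A1}
\end{equation}
This proves (\ref{A0}) when $A=0$, so we now assume $A\neq0$.

In class B we have $nA=0$. If $\nu_1,\nu_2$ are the eigenvalues of $n$ on the plane orthogonal to $A$, the curvature and the momentum constraint are \cite{em,we}
\[
R=-6|A|^2-\tfrac12(\nu_1-\nu_2)^2,\qquad 3\sigma_{ab}A^b+\epsilon_{abc}n^{bd}\sigma^c{}_d=0 .
\]
Thus $\kappa\geq9|A|^2$, and the first component of the constraint gives
\begin{equation}
n_{23}^2\delta^2=9A_1^2\sigma_1^2 .\label{A2}
\end{equation}
We claim that the eigenframe can be chosen so that
\begin{equation}
\kappa\geq9|A|^2+3n_{23}^2\qquad\text{if }A_1\neq0 .\label{A3}
\end{equation}
It is enough to show $2|n_{23}|\leq|\nu_1-\nu_2|$.

If $\nu_1\nu_2\leq0$, all eigenvalues of $n$ lie between $\nu_1$ and $\nu_2$, and the bound holds in any frame. This includes the exceptional type. If $\nu_1\nu_2>0$, the components of the constraint orthogonal to $A$ form a homogeneous linear system for the part of $\sigma A$ orthogonal to $A$. Its determinant is $9|A|^2+\nu_1\nu_2>0$. So $A$ is an eigenvector of $\sigma$, and we take it along a frame vector. If $A_1\neq0$, then $n_{23}$ is an off-diagonal entry of a $2\times2$ matrix with eigenvalues $\nu_1,\nu_2$, and the bound again holds.

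We turn to the flux. Its first component is
\[
(B\times E)_1=(B_{22}-B_{33})E_{23}-(E_{22}-E_{33})B_{23}+B_{12}E_{13}-B_{13}E_{12},
\]
which is at most $xy+\frac14z^2$ in absolute value. The other two components contain only products of a $12$ or $13$ entry with an entry of another kind. By (\ref{alg}) their combined norm is at most $z\sqrt{x^2+y^2}$. Write $A_\perp^2=A_2^2+A_3^2$. Since $|A_1|\leq\mu/3$,
\begin{align*}
2|A\cdot(B\times E)|&\leq2|A_1|xy+\tfrac12|A_1|z^2+2A_\perp z\sqrt{x^2+y^2}\\
&\leq2|A_1|xy+\tfrac12\mu z^2+\frac{3A_\perp^2}{\mu}(x^2+y^2) .
\end{align*}

Now $\mu-\mu_0\geq\kappa/(2\mu)$ and $\mu-\frac32\sigma_1\geq(\kappa+\frac34\delta^2)/(2\mu)$. Put $\eta=\kappa-6A_\perp^2$, so that $\eta\geq9A_1^2+3A_\perp^2$. Combining these bounds with (\ref{A1}),
\[
2\mu\,(\mu W^2-J)\geq\eta\,x^2+\left(\eta+\tfrac34\delta^2\right)y^2-4\mu|A_1|xy .
\]
The right side is non-negative if $A_1=0$. If $A_1\neq0$, it is non-negative provided that
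\begin{equation}
\eta^2+\tfrac34\eta\delta^2\geq4\mu^2A_1^2=4\kappa A_1^2+(9\sigma_1^2+3\delta^2)A_1^2 .\label{A4}
\end{equation}
For the first term,
\[
\eta^2\geq(9A_1^2+3A_\perp^2)\eta\geq4A_1^2\eta+27A_1^2A_\perp^2\geq4\kappa A_1^2 .
\]
For the second, (\ref{A3}) gives $\eta\geq9A_1^2+3n_{23}^2$, and then (\ref{A2}) gives
\[
\tfrac34\eta\delta^2\geq\tfrac{27}{4}A_1^2\delta^2+\tfrac{81}{4}A_1^2\sigma_1^2 .
\]
These two bounds imply (\ref{A4}), and hence (\ref{A0}).

\section*{Appendix B: The density contrast in models without symmetry}

We prove (\ref{schur}) by the argument of De Lellis and Topping for their almost-Schur lemma \cite{dt}, applied to the last constraint in (\ref{con}).

By (\ref{apriori}) and (\ref{K}), $ct^2\leq dv/dv_1\leq Ct^3$ and $h_t\leq Ct^2h_1$, where $dv_1$ is the volume form at $t=1$. The Poincar\'e inequality for $h_1$ therefore gives, for any function $f$,
\[
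\inf_{b\in\mathbb{R}}\|f-b\|^2\leq Ct^3\int_M|df|^2_{h_1}\,dv_1\leq Ct^3\|Df\|^2 .
\]
Let $f$ solve $\Delta f=\rho-\bar\rho$ on $(M,h_t)$. Integration by parts gives $\|Df\|\leq Ct^{3/2}\|\Delta f\|$. By (\ref{gauss}), $|\mathrm{Ric}|\leq Ct^{-2}$, so Bochner's formula yields
\[
\|D^2f\|^2=\|\Delta f\|^2-\int_M\mathrm{Ric}(Df,Df)\,dv\leq Ct\|\Delta f\|^2 .
\]
Finally, using (\ref{con}) and $|\sigma|\leq C/t$,
\begin{align*}
\|\rho-\bar\rho\|^2&=-\int_MDf\cdot D\rho\,dv=3\int_M\left[D^2f\cdot E+Df\cdot(\sigma\times B)\right]dv\\
&\leq Ct^{1/2}\|W\|\,\|\rho-\bar\rho\| ,
\end{align*}
which is (\ref{schur}).

\end{document}
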